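\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Unbounded derivations without dilations]{Unbounded derivations and $L^2$-rigidity of II$_1$ factors, without dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dabrowski and Ioana proved that a II$_1$ factor is not $L^2$-rigid, and hence is prime and without property Gamma, if it has an unbounded real closable derivation into a multiple of the coarse bimodule with a non-amenability set in its domain. Their proof rests on a free stochastic dilation of the associated semigroup. We give a short proof in which the dilation is replaced by an energy estimate for the heat equation and an average over the unitary group. The argument for the failure of uniform convergence applies to every bimodule that is weakly contained in the coarse one.
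\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Background}
A II$_1$ factor $M$ is {\it prime} if it is not a tensor product of two II$_1$ factors. It has {\it property Gamma} if it contains a sequence of trace zero unitaries which asymptotically commutes, in $\|\cdot\|_2$, with each element of $M$. Peterson \cite{Pe06} approached both properties through derivations. A real closable densely defined derivation $\delta$ generates a semigroup $\phi_t=\exp(-t\delta^*\bar\delta)$ of completely positive maps. One calls $M$ {\it $L^2$-rigid} if $\phi_t\to\mathrm{id}$ uniformly in $\|\cdot\|_2$ on the unit ball $(M)_1$, as $t\to0$, whenever $\delta$ takes values in a multiple of the coarse bimodule $L^2(M)\bar\otimes L^2(M)$. Peterson showed that a non-amenable II$_1$ factor which is not $L^2$-rigid is prime and does not have property Gamma. His theory has recently been extended to weakly coarse bimodules over non-tracial algebras by Kumar and Wirth \cite{KW26}.

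To use this criterion one has to know that $\phi_t$ does not converge uniformly. For derivations coming from group cocycles, this happens exactly when $\delta$ is unbounded. In general unboundedness is not enough \cite[Remark 4.2]{DI12}. Dabrowski and Ioana \cite{DI12} found a condition on the domain under which it is.

\subsection{Statement of main results}
A finite subset $S$ of $M$ is a {\it non-amenability set} if, for some $K>0$, all $\xi\in L^2(M)\bar\otimes L^2(M)$ satisfy $\|\xi\|\leqslant K\sum_{y\in S}\|y\xi-\xi y\|$. A derivation is {\it unbounded} if it is unbounded on the operator norm unit ball of its domain. Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DI12}}]\label{main}
Let $M_0$ be a weakly dense $*$-subalgebra of a non-amenable II$_1$ factor $M$, and let $\delta:M_0\to(L^2(M)\bar\otimes L^2(M))^{\oplus\infty}$ be an unbounded real closable derivation. If $M_0$ contains a non-amenability set for $M$, then $M$ is not $L^2$-rigid, is prime, and does not have property Gamma.
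\end{theorem}

We deduce it from a statement which allows more general coefficients. Call an $M$-$M$ bimodule {\it weakly coarse} if the action of $M\otimes M^{\op}$ on it is contractive for the minimal tensor norm.

\begin{theorem}\label{weak}
Let $M$ be a II$_1$ factor and $M_0\subset M$ a unital weakly dense $*$-subalgebra containing a non-amenability set $S$. Let $\delta$ be an unbounded real closable derivation from $M_0$ into a weakly coarse bimodule $\mathcal H$.

Then there is $c>0$, depending only on $M$ and $S$, such that
$$\sup_{x\in(M)_1}\|x-\phi_t(x)\|_2\geqslant c,\quad\text{for all }t>0.$$
\end{theorem}

The results of \cite{DI12} on Cartan subalgebras are not considered here.

\subsection{Comments on the proofs}
The only earlier proof of Theorem \ref{main} that we know of is the original one. It applies Popa's spectral gap argument \cite{Po06} to homomorphisms $\alpha_t:M\to\tilde M$ with $E_M\circ\alpha_t=\phi_t$, where $\tilde M$ is tracial and $L^2(M\vee\alpha_t(M))\ominus L^2(M)$ embeds in a multiple of the coarse bimodule. Most of the work lies in producing these objects, for which \cite{DI12} relies on Dabrowski's construction of stationary solutions of free stochastic differential equations on a non-commutative path space \cite{Da10}. We use no dilation of the semigroup. The only inputs for Theorem \ref{weak} are the basic properties of closable derivations listed in Section \ref{derivations} and the Stinespring bimodule of a single completely positive map.

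Let $\eta_t$ be the component of the Stinespring vector of $\phi_{2t}$ orthogonal to the central vectors. If $\delta$ is unbounded, then $\|\eta_t\|$ is much larger than $\sqrt t$, and so $\eta=\eta_t/\|\eta_t\|$ almost commutes with the domain of $\delta$. Lemma \ref{energy} shows that, under multiplication by elements of the domain, the commutators $[\eta,u]$, $u\in\mathcal U(M)$, behave like vectors in a weakly coarse bimodule. Now $b\,\eta u\approx\eta u\,(u^*bu)$ for $b$ in the domain. If we could bound $\delta(u^*bu)$, spectral gap would thus make $[\eta,u]$ nearly orthogonal to $\eta u$. This is impossible, because $\langle[\eta,u],\eta u\rangle$ has average $1$ over $u$. We obtain such a bound by replacing $u^*bu$ with $\phi_{2s}(u^*bu)$, for a fixed $s>0$. By Lemma \ref{domination} the average error is $O(\|\eta_s\|)$, so $\|\eta_s\|$ cannot be small.

Several ingredients have precedents. Bounding a derivation through the distance from the Stinespring vector to the central vectors is an idea from the theory of property (T) \cite{CJ85,Pe04}. Approximate bimodularity of a regularized derivation, and its combination with the minimal tensor norm, come from Peterson \cite{Pe06} and Ozawa and Popa \cite{OP08}, who work with resolvents. What we need from Lemma \ref{energy} is an error which is small {\it relative to} $\|\eta_t\|$. Lemma \ref{domination} is an elementary relative of the non-commutative little Grothendieck inequality of Pisier and Haagerup (see \cite{Ha85}).

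\subsection{Organization of the paper}
Section 2 fixes notation and recalls standard facts. Section 3 contains the two lemmas, and Section 4 the proofs of the theorems. There we also derive from Lemma \ref{energy} the part of Peterson's theorem that is needed for Theorem \ref{main}.

\section{Preliminaries}

\subsection{Terminology}
Throughout, $(M,\tau)$ is a II$_1$ factor, bimodules are Hilbert spaces with normal actions, and inner products are linear in the first variable. A vector $\xi$ is {\it central} if $[\xi,x]=\xi x-x\xi$ vanishes for all $x\in M$. For $w=\sum_i a_i\otimes b_i^{\op}$ in the algebraic tensor product $M\otimes M^{\op}$ we write
$$w\#\xi=\sum_i a_i\xi b_i.$$
This defines a $*$-representation on every bimodule, including $L^2(M)$. Tensor products of unital completely positive maps are contractive for $\|\cdot\|_{\min}$.

We use the usual {\it averaging principle}. If a group $\mathcal G\subset\mathcal U(M)$ generates $M$, then the closed convex hull of $\{u\xi u^*\mid u\in\mathcal G\}$ contains the orthogonal projection of $\xi$ onto the central vectors, as its element of minimal norm.

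\subsection{Non-amenability sets}
We use non-amenability in the following form.

\begin{lemma}\label{gap}
If a unital $*$-subalgebra $M_0\subset M$ contains a non-amenability set $S$, then there is $w\in M_0\otimes M_0^{\op}$, depending only on $S$, with $w\#1=1$ and $\|w\|_{\min}\leqslant\frac14$.
\end{lemma}

\begin{proof}
Put $d=\sum_{y\in S}d_y^*d_y$, where $d_y=y\otimes1-1\otimes y^{\op}$. Then $d\#1=0$. On the coarse bimodule, which defines the minimal norm, we have $d\geqslant(K^2|S|)^{-1}$. Take $w=(1-d/\|d\|_{\min})^m$ with $m$ large.
\end{proof}

\subsection{Closable derivations}\label{derivations}
Let $\delta:M_0\to\mathcal H$ be a derivation on a weakly dense $*$-subalgebra. It is {\it closable} if it is so as an operator on $L^2(M)$. It is {\it real} if some conjugate-linear isometric involution of $\mathcal H$ sends $x\delta(y)z$ to $z^*\delta(y^*)x^*$, for all $x,y,z\in M_0$. Assume both, write $\delta$ also for the closure, and put
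$$D=D(\delta)\cap M,\qquad\Delta=\delta^*\delta,\qquad\phi_t=\exp(-t\Delta).$$
The following facts are standard \cite{Sa90,DL92} (see also the preliminaries of \cite{Pe06}). The space $D$ is a $*$-algebra on which $\delta$ is a derivation with $\|\delta(x^*)\|=\|\delta(x)\|$. If $1\in M_0$, then each $\phi_t$ restricts to a normal, unital, trace preserving, completely positive map on $M$, and $\tau(\phi_t(x)y)=\tau(x\phi_t(y))$.

By the spectral theorem, for $s>0$ we have
\begin{equation}\label{smooth}
\phi_s(M)\subset D\quad\text{and}\quad\|\delta(\phi_s(x))\|\leqslant s^{-1/2}\|x\|_2.
\end{equation}
We say that $w\in D\otimes D^{\op}$ has {\it size at most $R$} if $w=\sum_i a_i\otimes b_i^{\op}$ with $a_i,b_i\in D$ and
$$\sum_i\big(\|a_i\|+\|\delta(a_i)\|\big)\big(\|b_i\|+\|\delta(b_i)\|\big)\leqslant R.$$
In this case $w^*$ also has size at most $R$, and the Leibniz rule gives
\begin{equation}\label{leibniz}
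\|\delta(w\#y)-w\#\delta(y)\|\leqslant R\|y\|,\quad\text{for all }y\in D.
\end{equation}

\section{Derivations and Stinespring bimodules}\label{stinespring}

In this section $\delta:M_0\to\mathcal H$ is real and closable, $1\in M_0$, and $\mathcal H$ is weakly coarse. For $t>0$ we measure the distance from $\phi_t$ to the identity in two ways.

First, $L^2((0,t),\mathcal H)$ is a weakly coarse bimodule under the pointwise actions. Define
$$T_t:M\to L^2((0,t),\mathcal H),\qquad T_t(x)(r)=\delta(\phi_r(x)).$$
Since $\frac{d}{dr}\|\phi_r(x)\|_2^2=-2\|\delta(\phi_r(x))\|^2$, we have $2\|T_t(x)\|^2=\|x\|_2^2-\|\phi_t(x)\|_2^2$. As $0\leqslant\phi_t\leqslant1$ on $L^2(M)$, it follows that $\|T_t(x)\|\leqslant\|x\|_2$ and
\begin{equation}\label{compare}
\tfrac12\|x-\phi_t(x)\|_2^2\leqslant\|T_t(x)\|^2\leqslant\|x-\phi_t(x)\|_2,\quad\text{for all }x\in(M)_1.
\end{equation}
If $x\in D$, then $\|\delta(\phi_r(x))\|=\|\phi_r(\Delta^{1/2}x)\|_2$ increases to $\|\delta(x)\|$ as $r\downarrow0$. Hence
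\begin{equation}\label{domain}
\|T_t(x)\|\leqslant\sqrt t\,\|\delta(x)\|\quad\text{and}\quad\lim_{t\to0}\frac{\|T_t(x)\|}{\sqrt t}=\|\delta(x)\|,\quad\text{for all }x\in D.
\end{equation}

Second, let $\mathcal K_t$ be the Stinespring bimodule of $\phi_{2t}$ (see \cite{CJ85}). It has a unit vector $\xi_t$ with
$$\langle x\xi_ty,\xi_t\rangle=\tau(\phi_{2t}(x)y)=\tau(x\phi_{2t}(y)),\quad\text{for all }x,y\in M.$$
In particular $\|x\xi_t\|=\|\xi_tx\|=\|x\|_2$ and $\langle x\xi_t,\xi_tx\rangle=\|\phi_t(x)\|_2^2$. Let $\eta_t$ be the component of $\xi_t$ orthogonal to the central vectors, and put $\nu_t=\|\eta_t\|\leqslant1$. The two constructions are linked by the identity
\begin{equation}\label{link}
\|[\eta_t,x]\|=\|[\xi_t,x]\|=2\|T_t(x)\|,\quad\text{for all }x\in M.
\end{equation}
Together with the averaging principle, it gives
\begin{equation}\label{nu}
\sup_{x\in(M)_1}\|T_t(x)\|\leqslant\nu_t\leqslant2\sup_{u\in\mathcal G}\|T_t(u)\|,
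\end{equation}
for every group $\mathcal G\subset\mathcal U(M)$ which generates $M$.

\begin{lemma}\label{energy}
Let $w\in D\otimes D^{\op}$ have size at most $R$. For all $x\in(M)_1$ and $t>0$ we have
\begin{enumerate}
\item $\|T_t(w\#x)-w\#T_t(x)\|\leqslant2R(\sqrt t\,\nu_t)^{1/2}$;
\item $\|w\#[\eta_t,x]\|\leqslant2\|w\|_{\min}\nu_t+4R(\sqrt t\,\nu_t)^{1/2}+2R\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After scaling $w$ we may take $R=1$. For $r>0$ put
$$y_r=\phi_r(x),\quad z_r=\phi_r(w\#x),\quad h_r=z_r-w\#y_r,\quad e_r=\delta(z_r)-w\#\delta(y_r).$$
Then $y_r,z_r$ are contractions in $D$, and $h_r\in D$ has operator norm at most $2$. By \eqref{leibniz},
$$\|\delta(w^*\#h_r)-w^*\#\delta(h_r)\|\leqslant2\quad\text{and}\quad\|\delta(h_r)-e_r\|\leqslant1.$$
In $L^2(M)$ the path $h_r$ tends to $0$ as $r\to0$, and it is continuously differentiable for $r>0$, with derivative $-\Delta z_r+w\#\Delta y_r$. Therefore
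\begin{align*}
\frac12\frac{d}{dr}\|h_r\|_2^2
&=-\re\langle\delta(z_r),\delta(h_r)\rangle+\re\langle\delta(y_r),\delta(w^*\#h_r)\rangle\\
&\leqslant-\re\langle e_r,\delta(h_r)\rangle+2\|\delta(y_r)\|\\
&\leqslant-\|e_r\|^2+\|e_r\|+2\|\delta(y_r)\|\\
&\leqslant-\|e_r\|^2+\|\delta(z_r)\|+3\|\delta(y_r)\|.
\end{align*}
Integrating over $(0,t)$, and using Cauchy--Schwarz and \eqref{nu}, we obtain
$$\int_0^t\|e_r\|^2\,dr\leqslant\sqrt t\,\big(\|T_t(w\#x)\|+3\|T_t(x)\|\big)\leqslant4\sqrt t\,\nu_t.$$
This is (1).

(2) By \eqref{domain} and \eqref{link}, $\|[\eta_t,a]\|\leqslant2\sqrt t\,\|\delta(a)\|$ for $a\in D$. The Leibniz rule for $[\eta_t,\cdot\,]$ thus shows that $w\#[\eta_t,x]$ is within $2R\sqrt t$ of $[\eta_t,w\#x]$. The latter vector has norm $2\|T_t(w\#x)\|$. Now apply (1) and the inequality $\|w\#T_t(x)\|\leqslant\|w\|_{\min}\nu_t$.
\end{proof}

The next lemma controls $x-\phi_{2s}(x)$, for all $x$ at once, by one positive element.

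\begin{lemma}\label{domination}
For every $s>0$ there is $k\in M$ with $0\leqslant k\leqslant4$ and $\tau(k)=\nu_s^2$ such that
$$(x-\phi_{2s}(x))(x-\phi_{2s}(x))^*\leqslant2(k+xkx^*),\quad\text{for all }x\in(M)_1.$$
\end{lemma}

\begin{proof}
The vector $\xi_s-\eta_s$ lies in the closed convex hull of the vectors $u\xi_su^*$, so $\|a\eta_s\|\leqslant2\|a\|_2$ for all $a\in M$. Hence $\|a\eta_s\|^2=\tau(aka^*)$ for some $0\leqslant k\leqslant4$, and $\tau(k)=\nu_s^2$.

Let $x\in(M)_1$ and $z=x-\phi_{2s}(x)$. For $a,y\in M$, the definition of $\xi_s$ gives
$$\tau(y^*az)=\langle a(x\xi_s-\xi_sx),y\xi_s\rangle=\langle a(x\eta_s-\eta_sx),y\xi_s\rangle.$$
Taking the supremum over $\|y\|_2\leqslant1$ we get $\|az\|_2\leqslant\|ax\eta_s\|+\|a\eta_s\|$. Thus $\tau(azz^*a^*)\leqslant2\tau(a(xkx^*+k)a^*)$ for every $a\in M$, which is the assertion.
\end{proof}

\section{$L^2$-rigidity results}

\subsection{Proof of Theorem \ref{weak}}
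Let $w=\sum_{i=1}^na_i\otimes b_i^{\op}$ be given by Lemma \ref{gap}, written with $a_i,b_i\in M_0$ and $\|b_i\|\leqslant1$. Thus $\sum_ia_ib_i=1$ and $\|w\|_{\min}\leqslant\frac14$. Put $C=8\sum_i\|a_i\|^2$. By \eqref{compare} and \eqref{nu}, it suffices to show that
\begin{equation}\label{goal}
\nu_s^2\geqslant\frac1{8nC},\quad\text{for all }s>0.
\end{equation}

Fix $s>0$ and let $k$ be as in Lemma \ref{domination}. For $u\in\mathcal U(M)$ define
$$w_u=\sum_{i=1}^na_i\otimes\phi_{2s}(u^*b_iu)^{\op}.$$
Since $b\mapsto\phi_{2s}(u^*bu)$ is unital and completely positive, $\|w_u\|_{\min}\leqslant\frac14$. By \eqref{smooth}, the size of $w_u$ is bounded independently of $u$.

By \eqref{domain} and \eqref{nu}, $\liminf_{t\to0}\nu_t/\sqrt t\geqslant\|\delta(x)\|$ for every contraction $x\in M_0$. As $\delta$ is unbounded, we conclude that
\begin{equation}\label{fast}
\sqrt t/\nu_t\to0,\quad\text{as }t\to0.
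\end{equation}
For small $t$, consider the unit vector $\eta=\eta_t/\nu_t$ and the normal positive functional
$$f(y)=\sum_{i=1}^n\langle\eta(y+b_iyb_i^*),\eta\rangle,\quad y\in M.$$
Both depend on $t$, and $f(1)\leqslant2n$. Below, $o(1)$ denotes a quantity which is independent of $u$ and tends to $0$ as $t\to0$.

\vskip 0.05in
{\bf Claim.} For every $u\in\mathcal U(M)$ we have
$$1-\re\langle u\eta u^*,\eta\rangle\leqslant\tfrac34+Cf(uku^*)+o(1).$$

{\it Proof of the claim.} We start from the identity
\begin{equation}\label{split}
\begin{split}
1-\langle u\eta u^*,\eta\rangle&=\langle[\eta,u],\eta u\rangle\\
&=\langle w_u^*\#[\eta,u],\eta u\rangle+\langle[\eta,u],\eta u-w_u\#(\eta u)\rangle.
\end{split}
\end{equation}
By Lemma \ref{energy} (2) and \eqref{fast}, the first term has modulus at most $\frac12+o(1)$.

For the second term, put $x_i=u^*b_iu$. Since $\sum_ia_ib_i=1$ and $b_iu=ux_i$, we have
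$$\eta u-w_u\#(\eta u)=\sum_i[\eta,a_i]\,b_iu+\sum_ia_i\,\eta u\,(x_i-\phi_{2s}(x_i)).$$
Here $\|[\eta,a_i]\|\leqslant2\sqrt t\,\|\delta(a_i)\|/\nu_t=o(1)$, while Lemma \ref{domination} gives
$$\sum_i\|\eta u\,(x_i-\phi_{2s}(x_i))\|^2\leqslant2\sum_i\langle\eta u(k+x_ikx_i^*),\eta u\rangle=2f(uku^*).$$
Using $\|[\eta,u]\|\leqslant2$ and Cauchy--Schwarz, we see that the second term in \eqref{split} has modulus at most $(Cf(uku^*))^{1/2}+o(1)$. Since $\sqrt\lambda\leqslant\frac14+\lambda$ for $\lambda\geqslant0$, the claim follows.\hfill$\square$

\vskip 0.05in
We now average over $u$, keeping $t$ fixed. The vector $\eta$ is orthogonal to the central vectors and $M$ is a factor. So the central component of $(\eta,k)\in\mathcal K_t\oplus L^2(M)$ is $(0,\tau(k)1)$, and this pair is a limit of convex combinations of the pairs $(u\eta u^*,uku^*)$. The inequality in the claim is affine in this pair, and the normal functional $f$ is $\|\cdot\|_2$-continuous on $\{y\in M\mid0\leqslant y\leqslant4\}$. Hence
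$$1\leqslant\tfrac34+C\tau(k)f(1)+o(1)\leqslant\tfrac34+2nC\nu_s^2+o(1).$$
Letting $t\to0$ gives \eqref{goal}.\hfill$\square$

\subsection{Proof of Theorem \ref{main}}
We may assume that $1\in M_0$, because setting $\delta(1)=0$ extends $\delta$ to a real closable derivation on $M_0+\mathbb C1$. Indeed, if $1\in D$, then the closure already vanishes at $1$. If $1\notin D$, then adding the line $\mathbb C(1,0)$ to the graph of the closure gives a closed graph. Theorem \ref{weak} now shows that $M$ is not $L^2$-rigid.

As in \cite{DI12}, the remaining two assertions follow from Peterson's theorem \cite[Corollary 4.6]{Pe06} recalled in the introduction. His argument becomes short once Lemma \ref{energy} is available, so we include it. Suppose that $M$ has property Gamma or is not prime. We will show that $\nu_t\to0$, contradicting \eqref{goal}.

In either case there are a non-amenable subfactor $Q\subset M$ and unitaries $u_j\in M$ which tend weakly to $0$ and asymptotically commute with $Q$. If $M$ has property Gamma, take $Q=M$ and note that a trace zero central sequence of unitaries in a factor tends weakly to $0$. Otherwise write $M=P\bar\otimes Q$, with II$_1$ factors $P,Q$ and $Q$ non-amenable, and take $u_j\in P$.

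For $w=\sum_ia_i\otimes b_i^{\op}\in M\otimes M^{\op}$ and $s>0$, let $w^{(s)}=\sum_i\phi_s(a_i)\otimes\phi_s(b_i)^{\op}$ and $C_s=2(1+s^{-1/2})^2$. Lemma \ref{energy} (1) and \eqref{smooth} give, for $x\in(M)_1$,
\begin{equation}\label{approx}
\|T_t(x)-w^{(s)}\#T_t(x)\|\leqslant\|x-w^{(s)}\#x\|_2+C_s\,t^{1/4}\sum_i\|a_i\|\|b_i\|.
\end{equation}

We apply this twice. By Connes' theorem \cite{Co76}, every non-amenable II$_1$ factor has a non-amenability set. So Lemma \ref{gap} provides $w\in Q\otimes Q^{\op}$ with $w\#1=1$ and $\|w\|_{\min}\leqslant\frac14$. Then $\|w^{(s)}\|_{\min}\leqslant\frac14$, and $\|w^{(s)}\#x-w\#x\|_2\to0$ uniformly on $(M)_1$ as $s\to0$. Choosing first $s$ and then $t$ small in \eqref{approx}, we find numbers $\varepsilon_t$, tending to $0$ with $t$, such that
\begin{equation}\label{commutant}
\tfrac34\|T_t(x)\|\leqslant\|x-w\#x\|_2+\varepsilon_t,\quad\text{for all }x\in(M)_1.
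\end{equation}
Since $\|u_j-w\#u_j\|_2\to0$, \eqref{commutant} and \eqref{compare} yield $\limsup_j\|u_j-\phi_s(u_j)\|_2\leqslant2\varepsilon_s$.

Next, let $x\in(Q)_1$ and apply \eqref{approx} to $u_j\otimes(u_j^*)^{\op}$. The contractions $\phi_s(u_j)$ tend weakly to $0$. Hence $\phi_s(u_j)\zeta\phi_s(u_j^*)\to0$ weakly for every vector $\zeta$ in a multiple of the coarse bimodule, as one checks on elementary tensors. Taking $\zeta=T_t(x)$, we obtain
$$\|T_t(x)\|\leqslant\limsup_j\|x-\phi_s(u_j)x\phi_s(u_j^*)\|_2+C_s\,t^{1/4}\leqslant4\varepsilon_s+C_s\,t^{1/4}.$$
Therefore $T_t\to0$ uniformly on $(Q)_1$.

If $Q=M$, then \eqref{nu} gives $\nu_t\to0$. If $M=P\bar\otimes Q$, then $w\#x=x$ for $x\in P$, so by \eqref{commutant} we also have $T_t\to0$ uniformly on $(P)_1$. By \eqref{link}, $\|T_t(uv)\|\leqslant\|T_t(u)\|+\|T_t(v)\|$ for unitaries $u,v$. Applying \eqref{nu} to $\mathcal G=\{uv\mid u\in\mathcal U(P),\,v\in\mathcal U(Q)\}$, we again get $\nu_t\to0$.\hfill$\square$

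\end{document}
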